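\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\nt}{\tilde n}
\newcommand{\mt}{\tilde m}
\newcommand{\qt}{\tilde q}
\newcommand{\Xt}{\tilde X}
\newcommand{\Yt}{\tilde Y}
\newcommand{\Vt}{\tilde V}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\Ct}{\tilde{\mathbf{C}}}
\newcommand{\Dt}{\tilde{\mathbf{D}}}
\newcommand{\be}{\mathbf{e}}

\title{Two-way Interference Channels with $K$ User Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $K$ user pairs that communicate over a symmetric linear deterministic interference channel (IC) and obtain feedback through a backward IC, where the feedback signals interfere with one another. The sum capacity of this channel was known for $K=2$. We determine it for $K=3$ and all channel parameters. For every $K\ge4$ we determine it outside an explicit window of the very strong interference regime; inside the window the gap is bounded independently of $K$. For linear codes we find the exact sum capacity for all $K$ and all parameters. The formula contains a term that first matters at $K=4$: interference in the backward IC can keep linear codes from reaching the smaller of the cutset and perfect-feedback bounds. A two-pass alignment scheme attains the formula.
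\end{abstract}

\section{Introduction}

Feedback can enlarge the capacity of an interference channel (IC) by an unbounded amount~\cite{ST}. In a wireless network, however, the feedback signals share a medium too. Suh, Wang and Tse~\cite{SWT} modeled this by a backward IC that carries feedback for a fraction $\lambda$ of the time. For two user pairs and the Avestimehr-Diggavi-Tse (ADT) deterministic model~\cite{ADT}, they found the sum capacity in all but one regime. That regime was settled later~\cite{KAIST,SCT}.

With two pairs, each node hears one interferer, and side information often removes it. With more pairs, the forward interference has to be aligned. The backward IC then mixes the feedback of many receivers, and a transmitter that forwards such a mixture can destroy the alignment. It is not clear how much of the backward IC remains usable.

We extend the capacity theorem of~\cite{SWT} to $K$ pairs. We give three outer bounds that hold for all codes, and show that they determine the sum capacity for $K\le3$. For $K\ge4$ they do so outside one explicit window. Inside the window, we prove a strictly smaller bound for linear codes and construct a linear code that meets it. The linear sum capacity is thus known without exception. Whether nonlinear codes do better inside the window is left open.

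{\bf Related Work:}
The closest work is that of Suh, Cho and Tse~\cite{SCT}, who found the region of forward and backward sum rates for two pairs. Our bound~\eqref{eq:weak} is a $K$-pair counterpart of their outer bound. We also borrow their idea of \emph{retrospective decoding}, in which a second pass resolves the symbols of a first pass in reverse order. The symmetric $K$-user IC has been studied without feedback~\cite{JV}, with perfect feedback~\cite{MTP}, and with rate-limited feedback~\cite{AAW}. A perfect-feedback gain that grows with $K$ appears in~\cite{CSC}. In none of these $K$-user models do feedback signals interfere. Cheng and Devroye~\cite{CD} found the degrees of freedom of the $K$-pair two-way IC. Geng, Kannan and Viswanath~\cite{GKV} used a backward channel to align interference, including for channel matrices that are diagonal plus rank one. Our question is how the rate depends on the strengths of the backward links and on the time given to them.

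\section{Model}

User $k$ sends a message $W_k$ to user $\tilde k$, for $k=1,\dots,K$ and $K\ge2$. The messages are independent and uniform. Direct and cross links have $n$ and $m$ bit levels in the forward IC, and $\nt$ and $\mt$ levels in the backward IC. Let $q=\max(n,m)\ge1$, $\qt=\max(\nt,\mt)\ge1$, $\alpha=m/n$ and $\tilde\alpha=\mt/\nt$, where the value $\infty$ is allowed. With $\mathbf J$ the $q\times q$ down-shift matrix, put $\bD=\mathbf J^{q-n}$ and $\bC=\mathbf J^{q-m}$. Define $\Dt$ and $\Ct$ in the same way. Over $\F_2$, users $\tilde k$ and $k$ receive, respectively,
\begin{align*}
Y_k=\bD X_k+\bC\sum_{j\ne k}X_j,\qquad \Yt_k=\Dt\Xt_k+\Ct\sum_{j\ne k}\Xt_j .
\end{align*}
At time $i$, $X_{ki}$ is a function of $(W_k,\Yt_k^{i-1})$ and $\Xt_{ki}$ is a function of $Y_k^{i-1}$. A code of length $N$ uses the backward IC at $\tilde N\le\lambda N$ times fixed in advance, where $0<\lambda\le1$. At other times the backward signals are null.

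The sum capacity $C_{\sf sum}$ is the supremum of the sum rates achievable with vanishing error probability. A code is \emph{linear} if the messages are binary vectors and all $2K$ encoders are $\F_2$-linear. These encoders may vary with time and have unlimited memory. The supremum over linear codes is denoted by $C_{\sf lin}$.

We write $\kappa=K-1 \bmod 2$. When $\nt\ne\mt$, the matrix $\bB=\Dt+\Ct$ is invertible, and we set
\begin{align*}
e=\dim\ker\Ct=\qt-\mt,\qquad
f=\dim\ker(\bB+\kappa\Ct)=\begin{cases}0,&K\text{ odd},\\ \qt-\nt,&K\text{ even}.\end{cases}
\end{align*}
At most one of $e$ and $f$ is nonzero.

\section{Main Results}

The results involve two parameters of the backward IC:
\begin{align*}
(\rho,\Delta)=\begin{cases}
\big((K-1)\qt-f,\ \ ((K-1)\mt-2\qt)^+\big),&\nt\ne\mt,\\
(\nt,\ 0),&\nt=\mt.
\end{cases}
\end{align*}
We will see that $\rho$ is the rank of the backward IC restricted to $K-1$ pairs. The nonfeedback and perfect-feedback baselines for $\alpha\ne1$ are (cf.~\cite{JV,MTP})
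\begin{align*}
C_{\sf pf}=\tfrac K2\max(2n-m,m),\qquad C_{\sf no}=\min\{Kn,\ K\max(n-m,m),\ C_{\sf pf}\}.
\end{align*}

\begin{theorem}[Achievability]\label{thm:ach}
Let $R_*=n+\frac{K-1}{2}m+\lambda\left(\rho-\frac\Delta2\right)$. Then $C_{\sf lin}\ge R_{\sf sum}$, where
\begin{align}\label{eq:rsum}
R_{\sf sum}=\begin{cases}
\min\{C_{\sf no}+K\lambda\rho,\ C_{\sf pf},\ R_*\},&\alpha\ge2,\\
\min\{C_{\sf no}+K\lambda\max(\nt-\mt,\mt),\ C_{\sf pf}\},&\alpha<\frac23,\\
n,&\alpha=1,\\
C_{\sf no},&\text{otherwise.}
\end{cases}
\end{align}
\end{theorem}
\begin{IEEEproof}
This is shown in Section~\ref{sec:ach}.
\end{IEEEproof}

\begin{theorem}[Outer Bounds]\label{thm:out}
Let $\overline C$ be the right side of~\eqref{eq:rsum} with the term $R_*$ deleted. Then $C_{\sf sum}\le\overline C$. If $\alpha\ge2$, then also $C_{\sf lin}\le R_*$.
\end{theorem}
\begin{IEEEproof}
This is shown in Section~\ref{sec:out}.
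\end{IEEEproof}

\begin{theorem}[Sum Capacity]\label{thm:cap}
For all $K$ and all channel parameters, $C_{\sf lin}=R_{\sf sum}$. Moreover $C_{\sf sum}=R_{\sf sum}$, except possibly in the window
\begin{align}\label{eq:window}
\rho-\frac\Delta2<\frac{m-2n}{2\lambda}<\rho+\frac{\Delta}{2(K-1)},
\end{align}
where $C_{\sf sum}-R_{\sf sum}<\frac{m-2n}{4}$. In particular, $C_{\sf sum}=R_{\sf sum}$ under any one of the conditions $K\le3$, $\alpha\le2$, $\tilde\alpha\le\frac2{K-1}$ and $\tilde\alpha=1$.
\end{theorem}
\begin{IEEEproof}
The first statement combines Theorems~\ref{thm:ach} and~\ref{thm:out}. Next, $R_{\sf sum}$ and $\overline C$ can differ only if $\alpha\ge2$. Put $\mu=\frac m2-n$. After subtracting $Kn$, the three terms in~\eqref{eq:rsum} are $K\lambda\rho$, $K\mu$ and $(K-1)\mu+\lambda(\rho-\frac\Delta2)$. The third is below both of the others exactly when~\eqref{eq:window} holds. In that case $0<\Delta\le(K-3)\qt<\rho$, and the third term is at least $(K-\frac{\Delta}{2\rho})\min(\mu,\lambda\rho)$. So the gap is less than $\mu/2$. Finally, \eqref{eq:window} requires $\Delta>0$ and $m>2n$, and each listed condition rules out one of these.
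\end{IEEEproof}

{\bf Net Feedback Gain:}
As in~\cite{SWT}, we compare the gain from feedback with the rate that the backward IC would provide for messages of its own. That rate is at most $K\lambda\nt$, and at most $\lambda\nt$ if $\nt=\mt$. For $\alpha>2$ and small $\lambda$, the gain from feedback is $K\lambda\rho$. When $K\ge3$, this is strictly larger for \emph{every} backward IC. For $K=2$, by contrast, there is no net gain when $\alpha,\tilde\alpha\ge2$.

\section{Proof of Achievability}\label{sec:ach}

{\bf Standard Reductions:}
First, the channel matrices are binary. By grouping channel uses we may let each level carry a symbol of a large finite field $\F$ of characteristic 2. Maps that are linear over $\F$ are linear over $\F_2$.

Second, consider a protocol with finitely many steps, each of which uses one of the two ICs. We stagger independent copies of it, so that each frame carries step 1 of one copy, step 2 of the preceding copy, and so on. Thus only the total number of uses of each IC matters.

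Third, if $n\ne m$, we group the forward levels by their residue modulo $|n-m|$. This splits the forward IC into parallel \emph{chains}~\cite{SGG}. A chain of length $\ell$ is an IC with parameters $(\ell,\ell-1)$ if $n>m$, and $(\ell-1,\ell)$ if $n<m$.

For $\alpha\ge2$ there are $n$ chains $(1,2)$ and $m-2n$ chains $(0,1)$. Each chain $(1,2)$ carries one symbol per user, sent on its top level. We call one use of a chain $(0,1)$ a \emph{slot}. In a slot,
\begin{align*}
Y_k=S+X_k,\qquad S:=\sum_jX_j .
\end{align*}
Say that $(R,M)$ is \emph{attainable} if, per backward use and in the limit of long protocols, $M$ slots can deliver $R$ symbols to every receiver. The Type I and II schemes will show that
\begin{align}\label{eq:corners}
\Big(\rho-\frac\Delta2,\ 2\rho-\Delta\Big)\quad\text{and}\quad\Big(\rho,\ 2\rho+\frac{\Delta}{K-1}\Big)
\end{align}
are attainable. This suffices for $\alpha\ge2$. If the left inequality in~\eqref{eq:window} fails, the first point gives $C_{\sf pf}$. If the right one fails, the second point gives $C_{\sf no}+K\lambda\rho$. Otherwise a mixture of the two has $\lambda M=m-2n$. Both points satisfy $KR=\frac{K-1}2M+\rho-\frac\Delta2$, so the mixture has sum rate $Kn+K\lambda R=R_*$.

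For $K=2$ both points equal $(\nt,2\nt)$, which is attained by the linear Type I scheme of~\cite{SWT}. In the next two subsections we take $K\ge3$.

\subsection{Type I: $\alpha\ge2$, $\tilde\alpha\ne1$}

Each user multiplies its backward output by $\bB^{-1}$. In this subsection we may therefore write
\begin{align*}
\Yt_k=\Xt_k+\bA\sum_j\Xt_j,\qquad \bA=\bB^{-1}\Ct .
\end{align*}
The scheme has two passes. In each pass we fix a basis of the backward signal space and call its vectors \emph{levels}. Of these, $e$ are \emph{private}, $f$ are \emph{singular}, and the rest are \emph{ordinary}. Since $ef=0$, the bases can be chosen as follows.
\begin{itemize}
\item In Pass 1, the non-private levels span $\operatorname{im}\bA$ and the singular levels span $\ker(I+\kappa\bA)$.
\item In Pass 2, the private levels span $\ker\bA$ and the non-singular levels span $\operatorname{im}(I+\kappa\bA)$.
\end{itemize}

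We describe signals over $\KK=\F(z)$ and put $t=1/(1+z)$. A matrix \emph{vanishes} at a point if its entries are regular and zero there. The points $t=1$ and $t=0$ are $z=0$ and $z=\infty$.

A \emph{design} with rate $R$ and overhead $a$ consists of the following data. There are two spaces $\mathcal B_1,\mathcal B_2$ over $\KK$, whose coordinates are labeled private, singular or ordinary. There are $R$-dimensional subspaces $\mathcal U_k\subseteq\KK^{R+a}$. Finally, for $k=1,\dots,K$, there are matrices
\begin{align*}
h_k&:\KK^{R+a}\to\mathcal B_1, & \xi_k,\ \varepsilon_k,\ g_0&:\mathcal B_1\to\KK^R,\\
g_k&:\mathcal B_2\to\KK^R, & \eta_k,\ \delta_k,\ h_0&:\KK^{R+a}\to\mathcal B_2,
\end{align*}
where $h_k$ and $g_k$ have entries in $\F$. With all sums taken over $k\in\{1,\dots,K\}$, define
\begin{align}\label{eq:omega}
\Omega_i=\sum_{k}(g_k\eta_k+\xi_kh_k)+\sum_{k\ne i}\big[g_k(h_0+\delta_k)+(g_0+\varepsilon_k)h_k\big].
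\end{align}
For every $i$ we require:
\begin{itemize}
\item[(D1)] $\Omega_i$ maps $\mathcal U_i$ bijectively onto $\KK^R$. We denote the inverse by $\Omega_i^{-1}:\KK^R\to\mathcal U_i$.
\item[(D2)] $\Omega_i^{-1}\xi_i$ vanishes at $t=1$, $\eta_i\Omega_i^{-1}$ vanishes at $t=0$, and $\eta_i\Omega_i^{-1}\xi_i=0$.
\item[(D3)] $\delta_i$ maps $\mathcal U_i$ into the span of the private levels, and $\varepsilon_i$ is zero on the non-private levels.
\item[(D4)] The singular rows of $h_0+\sum_k(\eta_k+\delta_k)$ and the singular columns of $g_0+\sum_k\xi_k$ are zero.
\end{itemize}
Conditions (D3) and (D4) control the backward interference, (D2) gives causality, and (D1) gives decodability.

\begin{lemma}\label{lem:scheme}
Suppose that, for $j=1,2$, the space $\mathcal B_j$ of a design has the levels of $N_j$ backward uses. Then $(R,2R+a)/(N_1+N_2)$ is attainable.
\end{lemma}
\begin{IEEEproof}
Let $\bA_j$ be the map on $\mathcal B_j$ given by $N_j$ copies of $\bA$. By (D3), $\bA_2\delta_k\mathcal U_k=0$ and $\varepsilon_k\bA_1=0$. There are also matrices $\phi,\psi$ with
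\begin{align}\label{eq:phipsi}
h_0=(I+\kappa\bA_2)\phi+\bA_2\sum_k(\eta_k+\delta_k),\qquad g_0=\psi(I+\kappa\bA_1)+\sum_k\xi_k\bA_1 .
\end{align}
If $f=0$, this holds because $I+\kappa\bA$ is invertible. If $f>0$, then $\kappa=1$ and it follows from (D4), because $\bA$ acts as the identity on $\ker(I+\bA)$ and modulo $\operatorname{im}(I+\bA)$. Put $\chi=g_0+\psi=(\kappa\psi+\sum_k\xi_k)\bA_1$. We first define the signals over $\KK$, and then show how to send them causally.

\emph{Pass 1.} User $k$ has a message $u_k\in\mathcal U_k$. The signals are
\begin{align}\label{eq:pass1}
X_k=u_k+\Omega_k^{-1}\xi_k\theta_k,\qquad \Xt_k=h_kY_k,\qquad \theta_k:=\Yt_k+h_kX_k .
\end{align}
With the channel equations, this system has a unique solution, since its feedback term vanishes at $z=0$. We have $X_k\in\mathcal U_k$ and $\theta_k=h_kS+\bA_1\tau$, where $\tau=\sum_jh_jY_j$.

\emph{Pass 2.} We mark its signals with primes. Put $r_k=\eta_kS$. User $\tilde k$ sends $\Xt'_k=r_k+(\phi+\delta_k)Y_k$. Since $\sum_jY_j=\kappa S$ and $\bA_2\delta_jX_j=0$, the first equation in~\eqref{eq:phipsi} shows that user $k$ obtains
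\begin{align*}
o_k:=\Yt'_k+(\phi+\delta_k)X_k=(\eta_k+\delta_k+h_0)S .
\end{align*}
It sends $X'_k=g_ko_k+(\xi_k+\varepsilon_k+\psi)\theta_k+\chi h_kX_k$. Summing over $k\ne i$ gives
\begin{align*}
Y'_i+g_ir_i+\xi_i\theta_i
&=\sum_k(g_k\eta_k+\xi_kh_k)S+\sum_{k\ne i}\big[g_k(h_0+\delta_k)+(\psi+\varepsilon_k)h_k\big]S
+\chi\Big(\tau+\sum_{k\ne i}h_kX_k\Big)\\
&=\Omega_iS+\chi h_iY_i,
\end{align*}
where the last step uses $\tau+\sum_{k\ne i}h_kX_k=h_iY_i+\sum_{k\ne i}h_kS$. By~\eqref{eq:pass1}, $\Omega_iS=\Omega_iY_i+\Omega_iu_i+\xi_i\theta_i$. Hence
\begin{align}\label{eq:decode}
\Omega_iu_i=Y'_i+g_ir_i+(\Omega_i+\chi h_i)Y_i .
\end{align}
The last part of (D2) gives $r_i=\eta_i(Y_i+u_i)$. Substituting~\eqref{eq:decode}, with $y_i=\eta_i\Omega_i^{-1}$, we get
\begin{align}\label{eq:retro}
r_i=(I+y_ig_i)^{-1}\big\{y_iY'_i+[\eta_i+y_i(\Omega_i+\chi h_i)]Y_i\big\}.
\end{align}
By (D2) the inverse exists, and the coefficient of $Y'_i$ vanishes at $z=\infty$.

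\emph{Causality.} Every signal above is a fixed $\KK$-linear function of the message coordinates. Let each coordinate be a common denominator of these functions times an arbitrary polynomial over $\F$ of degree less than $L$. Then all signals are polynomials of degree less than $L+L_0$, with $L_0$ independent of $L$.

Pass 1 takes $s=0,1,\dots,L+L_0-1$ in turn. It sends the coefficient of $z^s$ in each $X_k$, and then in each $\Xt_k$. Expanding~\eqref{eq:pass1} at $z=0$ shows that user $k$ needs only lower coefficients of $\theta_k$.

Pass 2 starts when Pass 1 is complete, and takes $s$ in \emph{decreasing} order. It sends the coefficient of $z^s$ in each $\Xt'_k$, and then in each $X'_k$. Expanding~\eqref{eq:retro} at $z=\infty$ shows that user $\tilde k$ needs only $Y_k$ and higher coefficients of $Y'_k$. The other operations are causal because $h_k$ and $g_k$ are constant.

At the end, user $\tilde i$ decodes by~\eqref{eq:decode}. We have delivered $RL$ symbols per user with $(2R+a)(L+L_0)$ slots and $(N_1+N_2)(L+L_0)$ backward uses. Let $L\to\infty$.
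\end{IEEEproof}

The definition of a design does not involve $\bA$, so a direct sum of designs is a design. A design with $a=0$ also has a \emph{transpose}. To form it, transpose all matrices, exchange $(h_k,\xi_k,\varepsilon_k,g_0)$ with $(g_k,\eta_k,\delta_k,h_0)$, and replace $t$ by $1+t$. This preserves (D1)--(D4) and exchanges the levels of the two passes.

\begin{lemma}\label{lem:designs}
If $\F$ is large enough, the following designs exist, where $w\in\{1,K-2\}$.
\begin{center}
\begin{tabular}{l|l|l|c|c}
Design & Pass 1 levels & Pass 2 levels & $R$ & $a$\\\hline
${\sf P}$ & none & 1 private & $K-1$ & $0$\\
${\sf O}_w$ & 1 ordinary & $w$ ordinary & $Kw+1$ & $w-1$\\
${\sf M}$ ($K\ge4$) & 1 ordinary & 1 ordinary, $K-3$ private & $(K-1)^2$ & $0$\\
${\sf S}_w$ ($K\ge4$ even) & 1 singular & $w$ singular & $(K-1)w$ & $w-1$
\end{tabular}
\end{center}
\end{lemma}
\begin{IEEEproof}
The constructions are in the Appendix.
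\end{IEEEproof}

We now assemble these designs. Give the value $K-2$ to a singular level and $K-1$ to any other level, so that a backward use has value $\rho$. The table shows three things.
\begin{itemize}
\item ${\sf P}$ and ${\sf M}$ deliver the full value of their levels with no overhead.
\item ${\sf O}_1$ and ${\sf S}_1$ have no overhead and lose $\frac{K-3}2$ per level.
\item ${\sf O}_{K-2}$ and ${\sf S}_{K-2}$ deliver the full value with overhead $\frac{K-3}{K-1}$ per level.
\end{itemize}
A backward use has $e$ private and $\mt$ non-private levels, and $\Delta=((K-3)\mt-2e)^+$. If $K=3$, we use ${\sf P}$ and ${\sf O}_1$. If $K\ge4$ and $\Delta=0$, we put all non-private levels into copies of ${\sf M}$ and the remaining levels into copies of ${\sf P}$. If $\Delta>0$, we put all private levels into copies of ${\sf M}$. This leaves $\Delta/(K-3)$ non-private levels per use, which we put into copies of ${\sf O}_w$ and ${\sf S}_w$. The choices $w=1$ and $w=K-2$ give the two points in~\eqref{eq:corners}.

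To apply Lemma~\ref{lem:scheme}, all kinds of levels must be split between the passes in the same ratio. If $e=0$, each kind is split as $1:w$. If $e>0$, there are no singular levels. We then transpose a suitable fraction of the copies of ${\sf P}$ and ${\sf M}$. This produces any rational split of the private levels and does not change the split of the ordinary ones. Scaling makes all multiplicities integers.

\subsection{Type II: $\alpha\ge2$, $\tilde\alpha=1$}

Each of the $\nt$ backward levels now gives all users the sum of its inputs. To attain~\eqref{eq:corners}, we must deliver one symbol per user with two slots and one backward level. If $K$ is even, the users send fresh symbols and the receivers return their outputs. Every user learns $\sum_kY_k=S$ and sends it. Every receiver then gets $S$ and decodes.

Let $K$ be odd. Choose nonzero $c_k\in\F$ with $\sum_kc_k=0$, so that also $\sum_kc_k^2=0$. The $c_k$ are not all equal, so there are $d_k$ with $\sum_kd_k=0$ and $\sum_kc_kd_k=1$. If $\sum_kb_k=0$ and each user $\tilde k$ sends $b_kY_k$, then all users receive $\sum_kb_kX_k$. We call this \emph{reading} the slot with weights $b_k$. One backward level can carry a sum of readings.

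User $k$ has symbols $u_k^\ell,v_k^\ell$ in block $\ell=1,\dots,L$. Their sums over $k$ are $U^\ell,V^\ell$. We set $u_k^L=0$, take all signals of block 0 to be zero, and put $I_k^\ell=U^\ell+c_kV^\ell$.

\emph{Pass 1}, for $\ell=1,\dots,L$. In slot 1, user $k$ sends $v_k^\ell/c_k+c_ku_k^{\ell-1}$. One backward level reads this slot with weights $c_k$ and slot 2 of block $\ell-1$ with weights $c_k^2$. The result is $V^\ell$ plus a known multiple of $V^{\ell-1}$, so all users learn $V^\ell$. In slot 2, user $k$ sends $u_k^\ell+c_kV^\ell$, and user $\tilde k$ receives $u_k^\ell+I_k^\ell$.

\emph{Pass 2}, for $\ell=L,\dots,1$. By induction, all users know $U^\ell$. In slots 3 and 4, user $k$ sends $c_kI_k^\ell$ and $v_k^\ell+V^\ell+d_kI_k^\ell$. These signals sum over $k$ to $0$ and $V^\ell$. So user $\tilde k$ receives $c_kI_k^\ell$ and $v_k^\ell+d_kI_k^\ell$, and decodes $u_k^\ell$ and $v_k^\ell$. One backward level then reads slot 1 of block $\ell$ with weights $d_k$ and slot 2 of block $\ell-1$ with weights $1+c_kd_k$. Each user $\tilde k$ adds $d_kv_k^\ell/c_k$ to its input. The result is $U^{\ell-1}$ plus a known multiple of $V^{\ell-1}$, which continues the induction.

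This delivers $2L-1$ symbols per user with $4L$ slots and $2L$ backward levels. Let $L\to\infty$.

\subsection{Type III: $\alpha<2$}

For $\alpha=1$, a single active pair achieves $n$.

Let $\frac23\le\alpha<2$ with $\alpha\ne1$. Here alignment without feedback suffices, as in~\cite{JV}. Consider two uses of a chain of length $\ell\ge2$, with unit vectors $\be_j,\be'_j$ numbered from the top and with down-shift $\mathbf J$. For even $\ell$, let $\mathcal V$ be spanned by the $\be_j,\be'_j$ with $j$ odd. For odd $\ell$, take those with odd $j\le\ell-2$, together with $\be_{\ell-1}+\be'_\ell$. In both cases $\dim\mathcal V=\ell$ and $\mathcal V\oplus\mathbf J\mathcal V$ is the whole space. If all inputs lie in $\mathcal V$, each receiver recovers its own input and the sum of the others.

For $\alpha>1$ all chains have $\ell\ge2$, so each user gets $m/2$. For $\alpha<1$ all chains have $\ell\ge3$. We apply the construction to the top $\ell-1$ levels and send fresh symbols on the bottom level, where the interference is then known. This gives $(\ell+1)/2$ per chain and $n-m/2$ in total. In both cases the sum rate is $C_{\sf no}$.

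For $\alpha<\frac23$, we apply the Type II and III schemes of~\cite{SWT} to the sum of the interferers. The chains have length 1, 2 or 3. Without feedback they carry 1, 1 or 2 symbols per user, which gives $C_{\sf no}$. The number of chains of length 2 is $\min(m,2n-3m)=\frac2K(C_{\sf pf}-C_{\sf no})$.

On such a chain, user $k$ sends $(a_k,b_k)$, and user $\tilde k$ obtains $a_k$ and $b_k+A$, where $A=\sum_ja_j$. Suppose that all users learn $A$. They then send $(A,b'_k)$, and user $\tilde k$ decodes $a_k,b_k,b'_k$. So each sum that is fed back yields one extra symbol per user in two uses of the chain.

One backward use can feed back $(\nt-\mt)^+$ sums, by sending $b_k+A$ on the levels that cause no interference. Alternatively it can feed back $\mt$ sums, by sending $a_k$ on the top $\mt$ levels. In that case user $k$ knows $\Xt_k$ and can compute $\Ct\sum_j\Xt_j$. The better of the two methods gives~\eqref{eq:rsum}.

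\section{Proof of Outer Bounds}\label{sec:out}

If $\alpha=1$, all receivers have the same output, so $C_{\sf sum}\le n$. If $\alpha\ge2$ and $\Delta=0$, then $R_*$ is a convex combination of the other two terms in~\eqref{eq:rsum}. Theorem~\ref{thm:out} therefore follows from four bounds:
\begin{align}
C_{\sf sum}&\le K(n+\lambda\rho),\label{eq:cut}\\
C_{\sf sum}&\le C_{\sf pf},\label{eq:pf}\\
C_{\sf sum}&\le K\max(n-m,m)+K\lambda\max(\nt-\mt,\mt),\label{eq:weak}\\
C_{\sf lin}&\le R_*\qquad\text{if $\alpha\ge2$ and $\Delta>0$.}\label{eq:lin}
\end{align}
The first two use the standard arguments of~\cite{ST,SWT,MTP}. We write $V_k=\bC X_k$ and $\Vt_k=\Ct\Xt_k$. The subscript $-k$ stands for all indices other than $k$, and $\epsilon_N\to0$ comes from Fano's inequality.

\subsection{Proof of~\eqref{eq:cut}}

The input $X_{-k,i}$ is a function of $(W_{-k},\Yt_{-k}^{i-1})$, and $\Xt_{ki}$ is a function of $Y_k^{i-1}$. Hence
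\begin{align*}
N(R_k-\epsilon_N)\le H(Y_k^N,\Yt_{-k}^N|W_{-k})\le\sum_iH(Y_{ki}|X_{-k,i})+\sum_iH(\Yt_{-k,i}|\Xt_{ki}).
\end{align*}
The first sum is at most $Nn$. The second is at most $\lambda N$ times the rank of the map $\Xt_{-k}\mapsto\Yt_{-k}$. This rank is $\nt$ if $\nt=\mt$. Otherwise, the kernel is given by $\bB\Xt_j=\Ct\sum_{l\ne k}\Xt_l$ for all $j\ne k$. It consists of the constant tuples with entry in $\ker(\bB+\kappa\Ct)$. So the rank is $\rho$ in both cases.

\subsection{Proof of~\eqref{eq:pf}}

Fix $j\ne k$. We claim that $(W_{-k},Y_j^i,Y_k^{i-1})$ determines $(X_{-k}^i,V_k^i,Y_{-k}^i)$. By induction, it determines all forward outputs before time $i$. These give all backward signals up to time $i$, and hence $X_{-k,i}$. Then $Y_{ji}$ reveals $V_{ki}$, which gives $Y_{-k,i}$. Therefore
\begin{align*}
N(R_j+R_k-\epsilon_N)&\le H(Y_j^N)-H(Y_j^N|W_j)+H(Y_j^N,Y_k^N|W_{-k})\\
&\le H(Y_j^N)+H(Y_k^N|Y_j^N,W_{-k})\\
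&\le Nq+\sum_iH(Y_{ki}|V_{ki},X_{-k,i})\le N\{q+(n-m)^+\}.
\end{align*}
Averaging over all pairs $j\ne k$ gives~\eqref{eq:pf}.

\subsection{Proof of~\eqref{eq:weak}}

Let $T_k=(V_k^N,\Vt_k^N)$ and $Z=\sum_kT_k$. We have $Y_k=(\bD+\bC)X_k+\sum_jV_j$, and likewise in the backward IC. So $(W_k,Z)$ determines all signals of pair $k$, and those signals determine $Z$.

Put $O_k=(Y_k^N,V_k^N)$ and $\tilde O_k=(W_k,\Yt_k^N,\Vt_k^N)$. Let $\beta=\max(n-m,m)+\lambda\max(\nt-\mt,\mt)$. Then
\begin{align*}
H(W_k,Z)+H(W_k,T_k)-N\epsilon_N
&\overset{(a)}{\le}H(O_k)+H(\tilde O_k)\\
&\overset{(b)}{\le}\sum_i\big\{H(V_{ki}|V_k^{i-1},\Vt_k^{i})+H(Y_{ki}|V_{ki})\big\}\\
&\qquad+H(W_k)+\sum_i\big\{H(\Vt_{ki}|V_k^{i-1},\Vt_k^{i-1})+H(\Yt_{ki}|\Vt_{ki})\big\}\\
&\overset{(c)}{\le}H(W_k)+H(T_k)+N\beta .
\end{align*}
Step $(a)$ uses Fano's inequality and submodularity. Each of $(O_k,W_k)$ and $\tilde O_k$ determines $(W_k,T_k)$, and together they determine $(W_k,Z)$. Step $(b)$ is the chain rule, since $Y_k^{i-1}$ determines $\Vt_k^i$ and $(W_k,\Yt_k^{i-1})$ determines $V_k^{i-1}$. For $(c)$, note that once $V_{ki}$ is given, only the lowest $\max(n-m,m)$ levels of $Y_{ki}$ can vary. The same reasoning applies to the backward IC. Rearranging,
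\begin{align}\label{eq:single}
N(R_k-\epsilon_N)\le N\beta+I(W_k;T_k)-H(Z|W_k).
\end{align}
Now $T_k=Z+\sum_{j\ne k}T_j$ is a function of $(Z,W_{-k})$. With indices modulo $K$,
\begin{align*}
I(W_k;T_k)\le I(W_k;T_k|W_{-k})\le H(Z|W_{-k})\le H(Z|W_{k+1}).
\end{align*}
Summing~\eqref{eq:single} over $k$ gives~\eqref{eq:weak}.

\subsection{Proof of~\eqref{eq:lin}}

Here $K\ge4$, $\bC=I$ and $\nt\ne\mt$. Take a linear code with $W_k\in\F_2^{r_k}$ and error probability below $\frac12$. Then $W_k$ is a linear function of $Y_k^N$. Otherwise, given $Y_k^N$, it would be uniform on at least two values.

We stack the signals over time and let the channel matrices act at each time. Pair $k$ obeys
\begin{align}\label{eq:pair}
X_k=E_kW_k+G_k\Yt_k,\quad \Xt_k=F_kY_k,\quad Y_k=(I+\bD)X_k+S,\quad \Yt_k=\bB\Xt_k+\tilde S,
\end{align}
where $F_k,G_k$ are strictly causal and $Z=(S,\tilde S)=\sum_j(X_j,\Ct\Xt_j)$. The vector $Z$ lies in $\mathcal G=\F_2^{Nm}\oplus\operatorname{im}\Ct$, which has dimension $Nm+\tilde N\mt$.

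By causality, \eqref{eq:pair} has a unique solution for every $W_k$ and every $Z\in\mathcal G$, whether or not they can occur together. For this solution write $(X_k,\Ct\Xt_k)=P_kW_k+L_kZ$, and let $Q_k$ be the coefficient of $Z$ in the output of decoder $k$. Each $L_k$ is strictly causal, so $\Theta=I+\sum_kL_k$ is invertible. In an actual run, $Z=\Theta^{-1}\sum_jP_jW_j$. Correct decoding thus requires
\begin{align}\label{eq:orth}
Q_k\Theta^{-1}P_j=0\qquad(j\ne k).
\end{align}
Let $\mathcal P_k\subseteq\mathcal G$ be the column space of $P_k$, and let $\mathcal Q_k\subseteq\mathcal G^*$ be the row space of $Q_k$. Put $\omega=Nn+\tilde N(Ke+\mt-f)$. By Claim~\ref{claim} below, both spaces have dimension $r_k$, and each of the two families has an intersection of dimension at most $\omega$.

Let $\mathcal P=\sum_k\mathcal P_k$ and $\mathcal Q=\sum_k\mathcal Q_k$. Put $s_k=\operatorname{rank}Q_k\Theta^{-1}P_k$ and $s=\sum_ks_k$. By~\eqref{eq:orth}, the nondegenerate pairing $(\varphi,p)\mapsto\varphi\Theta^{-1}p$ has rank $s$ on $\mathcal Q\times\mathcal P$. Hence
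\begin{align}\label{eq:sylv}
\dim\mathcal P+\dim\mathcal Q\le\dim\mathcal G+s.
\end{align}
The subspace of $\mathcal P$ orthogonal to $\mathcal Q$ has dimension $\dim\mathcal P-s$. It meets $\mathcal P_k$ in dimension $r_k-s_k$. Within this subspace, the codimension of an intersection is at most the sum of the codimensions. Therefore
\begin{align*}
\sum_k(r_k-s_k)\le(K-1)(\dim\mathcal P-s)+\omega .
\end{align*}
The same inequality holds with $\mathcal Q$ in place of $\mathcal P$. Adding the two and using~\eqref{eq:sylv},
\begin{align*}
2\sum_kr_k\le(K-1)(Nm+\tilde N\mt)+2\omega-(K-3)s .
\end{align*}
Since $Ke+\frac{K+1}2\mt-f=\rho-\frac\Delta2>0$ and $\tilde N\le\lambda N$, we obtain $\sum_kr_k\le NR_*$.

\begin{claim}\label{claim}
We have $\dim\mathcal P_k=\dim\mathcal Q_k=r_k$, $\dim\bigcap_k\mathcal P_k\le\omega$ and $\dim\bigcap_k\mathcal Q_k\le\omega$.
\end{claim}
\begin{IEEEproof}
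We begin with a count. The tuples $(y_1,\dots,y_K)$ of stacked backward inputs with $\Ct y_1=\dots=\Ct y_K$ form a space of dimension $\tilde N(Ke+\mt)$. On this space, the equations
\begin{align}\label{eq:cond}
(\bB+\kappa\Ct)y_k=0\qquad(k=1,\dots,K)
\end{align}
have rank at most $\tilde N(Ke+\mt-f)$, since constant tuples supply $\tilde Nf$ independent solutions. The same count holds for row vectors.

\emph{The spaces $\mathcal P_k$.} Suppose that $P_kw=0$. The run with $W_k=w$ and all other messages zero has $Z=0$ and $X_k=0$. Then $Y_k=0$, so $w=0$. Thus $\dim\mathcal P_k=r_k$.

Let $(x,y)\in\bigcap_k\mathcal P_k$, say $(x,y)=P_kw_k$. Impose $\bD x=0$, which amounts to at most $Nn$ conditions. The solution of~\eqref{eq:pair} for $(W_k,Z)=(w_k,0)$ then has $X_k=Y_k=x$, $\Ct F_kx=y$ and $\Yt_k=\bB F_kx$. Impose also~\eqref{eq:cond} on $y_k=F_kx$, so that $\bB F_kx=\kappa y$. Consider the signals
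\begin{align*}
(X_1,Y_1,\Xt_1,\Yt_1)=(x,0,0,\kappa y),\qquad (X_j,Y_j,\Xt_j,\Yt_j)=(0,x,F_jx,0)\quad(j\ne1).
\end{align*}
They satisfy all channel and encoder equations for the messages $(w_1,0,\dots,0)$, so they form the actual run. Since $Y_1=0$, we get $w_1=0$. Thus at most $\omega$ linear conditions force $(x,y)=0$.

\emph{The spaces $\mathcal Q_k$.} Let $\varphi=\ell_kQ_k$ for a row vector $\ell_k$, and write $\varphi(Z)=aS+b\tilde S$. Let $d_k$ be $\ell_k$ times the decoding matrix, so that $d_kY_k=\ell_kW_k$ in every actual run. For $W_k=0$, \eqref{eq:pair} gives
\begin{align*}
\big(I+(I+\bD)G_k\bB F_k\big)Y_k=S+(I+\bD)G_k\tilde S,
\end{align*}
and $\varphi(Z)=d_kY_k$ for this $Y_k$. Comparing coefficients,
\begin{align}\label{eq:dual}
d_k=a\big(I+(I+\bD)G_k\bB F_k\big),\qquad b\Ct=a(I+\bD)G_k\Ct .
\end{align}
In particular, $\varphi=0$ implies $d_k=0$ and hence $\ell_k=0$. Thus $\dim\mathcal Q_k=r_k$.

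Let $\varphi\in\bigcap_k\mathcal Q_k$ and impose $a\bD=0$. By~\eqref{eq:dual}, the rows $a_k=aG_k$ satisfy $a_k\Ct=b\Ct$ for all $k$. Impose the row version of~\eqref{eq:cond}, so that $a_k\bB=\kappa b\Ct$. Then $d_1=a+\kappa b\Ct F_1$. In any actual run with $W_{-1}=0$,
\begin{align*}
aY_1=\sum_{j\ne1}a_j\Yt_j=\kappa b\Ct\Big(\sum_{j\ne1}\Xt_j+\sum_j\Xt_j\Big)=\kappa b\Ct F_1Y_1 .
\end{align*}
So $\ell_1W_1=d_1Y_1=0$ for every $W_1$, and $\varphi=0$. Again we have imposed at most $\omega$ conditions.
\end{IEEEproof}

\section{Discussion}

\subsection{The Cost of Backward Interference}
Alignment favors making the signal spaces $\mathcal P_k$ coincide. By Claim~\ref{claim}, only $\omega$ dimensions can be common to all of them, and the same holds for the decoders. For $K\le3$ this restriction costs nothing. For $K\ge4$ the two points in~\eqref{eq:corners} show the extreme ways of paying for it. Per backward use, a linear code can give up $\Delta/2$ symbols per user or spend $\Delta/(K-1)$ extra slots.

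\subsection{The Remaining Window}
For $K=4$, $(n,m)=(0,4)$, $(\nt,\mt)=(0,1)$ and $\lambda=1$, our results give $C_{\sf lin}=7.5\le C_{\sf sum}\le8$. The proof of~\eqref{eq:lin} uses sums and intersections of subspaces, and we do not have an entropy argument to replace it. So we have not determined $C_{\sf sum}$ inside~\eqref{eq:window}. Any code that improves on Theorem~\ref{thm:ach} there must be nonlinear.

\section{Conclusion}
For the $K$-pair ADT deterministic IC with feedback through a backward IC, we found the linear sum capacity for all parameters. It equals the sum capacity for $K\le3$, and for every $K$ outside the window~\eqref{eq:window}. Two natural next questions are whether $R_*$ bounds nonlinear codes, and what happens when the backward IC also carries $K$ messages of its own.

\appendices
\section{Proof of Lemma~\ref{lem:designs}}

Matrices that are not specified are zero, and user indices are taken modulo $K$. When a design has free parameters, they range over a vector space, and (D1) for user $i$ says that a polynomial in them is nonzero. We may therefore exhibit a different choice for each $i$. Over a large field, one choice then works for all $i$.

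{\bf Design ${\sf P}$.}
Take $b_1,\dots,b_K\in\F^{K-1}$ such that any $K-1$ of them are independent. Set $g_k=b_k$ and $\delta_k=b_k^T$. Then $\Omega_i=\sum_{k\ne i}b_kb_k^T$ is invertible, and (D2)--(D4) are immediate.

{\bf Design ${\sf O}_w$.}
The input coordinates are $v\in\KK^K$, $c\in\KK^w$ and $s_1,\dots,s_K\in\KK^{w-1}$, and $\mathcal U_i=\{s_i=0\}$. The output has $K$ blocks of length $w$ and one last coordinate. Let $g_k$ be the inclusion of block $k$, and $g_0$ that of the last coordinate. The parameters are $w\times(w-1)$ matrices $\Lambda_k$ over $\F$ and a $K\times K$ array $\Gamma$ of vectors in $\F^w$ with zero diagonal. Writing maps on the input space by their values, set
\begin{align}\label{eq:common}
h_k=v_k,\qquad \eta_k=t(\Gamma v)_k,\qquad \xi_l=(1+t)\sum_kg_k\Gamma_{kl},
\end{align}
together with $h_0=c$ and $\delta_k=\Lambda_ks_k$. By~\eqref{eq:omega}, the output of $\Omega_i$ is
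\begin{align*}
(\Gamma v)_i\ \text{ in block }i,\qquad (\Gamma v)_k+c+\Lambda_ks_k\ \text{ in block }k\ne i,\qquad \sum_{l\ne i}v_l\ \text{ in the last coordinate}.
\end{align*}
Conditions (D3) and (D4) are clear. Let $\be_i$ be the input with $v_i=1$ and all other coordinates zero. Given (D1), we have $\Omega_i^{-1}\xi_i=(1+t)\be_i$ and $\eta_i\be_i=0$. Also $\eta_i\Omega_i^{-1}$ is $t$ times the projection onto block $i$. So (D2) holds. To prove (D1), suppose that an input in $\mathcal U_i$ has output zero.

For $w=1$, take $(\Gamma v)_k=\gamma_kv_{k-1}$ with nonzero $\gamma_k$ such that $\sum_{k\ne i,i+1}\gamma_k^{-1}\ne0$. Then $v_{i-1}=0$, and $v_{k-1}=c/\gamma_k$ for $k\ne i$. The last coordinate forces $c=0$, so $v=0$.

For $w=K-2$, choose row $i$ of $\Gamma$ so that block $i$ and the last coordinate are $K-1$ independent forms in $(v_l)_{l\ne i}$. These $v_l$ are then zero. For $k\ne i$, choose nonzero forms $\nu_k$ on $\F^w$ that span the dual space, and let $\Lambda_k$ have image $\ker\nu_k$. Block $k$ gives $\nu_k\Gamma_{ki}v_i+\nu_kc=0$. For a suitable column $i$ of $\Gamma$, these $K-1$ equations in $(v_i,c)$ are independent. So $v_i=0$ and $c=0$, and then every $s_k$ is zero.

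{\bf Design ${\sf M}$.}
Keep the output space and the maps $g_k,g_0$ of ${\sf O}_{K-2}$. In Pass 2, level $0$ is ordinary and levels $p=1,\dots,K-3$ are private. The input coordinates are $v\in\KK^K$, $c\in\KK$ and $s_{k,p}\in\KK$, which number $(K-1)^2$ in all. Use~\eqref{eq:common} with $(\Gamma v)_{k,0}=v_{k-1}$ and $(\Gamma v)_{k,p}=v_{k+p}$. In addition, add $t\sigma_k$ to level 0 of $\eta_k$, where
\begin{align*}
\sigma_k=\sum_{p=1}^{K-3}s_{k-1-p,\,p}.
\end{align*}
Let $h_0$ put $c$ on level 0, and let $\delta_k$ put $s_{k,p}$ on level $p$. Then (D3) and (D4) hold. The output of $\Omega_i$ is
\begin{align*}
y_{k,0}=v_{k-1}+t\sigma_k+1_{\{k\ne i\}}c,\qquad y_{k,p}=v_{k+p}+1_{\{k\ne i\}}s_{k,p},\qquad y_{\sf last}=\sum_{l\ne i}v_l .
\end{align*}
For $k\in\{i-1,i,i+1\}$, no index $k-1-p$ equals $i$. For these three values of $k$,
\begin{align}\label{eq:sigma}
\sum_{p=1}^{K-3}y_{k-1-p,\,p}=\kappa v_{k-1}+\sigma_k .
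\end{align}
The output $y_{i,0}$ and~\eqref{eq:sigma} for $k=i$ form a system in $(v_{i-1},\sigma_i)$ with determinant $1+\kappa t$. Also $v_{i+p}=y_{i,p}$. So $\eta_i/t$ is a linear function of the output whose coefficients are regular at $t=0$. As before, $\xi_i=(1+t)\Omega_i\be_i$ and $\eta_i\be_i=0$. Hence (D2) follows from (D1).

Suppose that the output is zero. We have just seen that $v_{i-1}$ and $v_{i+1},\dots,v_{i+K-3}$ are zero, and $y_{\sf last}$ gives $v_{i-2}=0$. By~\eqref{eq:sigma}, $\sigma_{i-1}=0$, so $y_{i-1,0}$ gives $c=0$. Again by~\eqref{eq:sigma}, $y_{i+1,0}=(1+\kappa t)v_i$, so $v=0$. Then $s_{k,p}=0$ for $k\ne i$. Finally, $y_{i+1+p,0}=ts_{i,p}$ gives $s_{i,p}=0$. This proves (D1).

{\bf Design ${\sf S}_w$.}
The input coordinates are $v\in\KK^K$ with $v_K=0$, and $s_1,\dots,s_K\in\KK^{w-1}$. Again $\mathcal U_i=\{s_i=0\}$. The output has $K-1$ blocks of length $w$. Let $g_k$ be the inclusion of block $k$ for $k<K$, and let $g_K=g_0=0$. We require $\Gamma$ to have zero diagonal, zero row sums and zero column sums. Use~\eqref{eq:common}, with $\delta_k=\Lambda_ks_k$ and $h_0=\sum_k\delta_k$. Then (D3) holds. So does (D4), because $\sum_k\eta_k=0$ and $\sum_k\xi_k=0$.

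For the analysis, append to each output a $K$th block equal to the sum of the others. On $\mathcal U_i$, the output of $\Omega_i$ is then
\begin{align*}
(\Gamma v)_i\ \text{ in block }i,\qquad (\Gamma v)_k+\sum_{j\ne i,k}\Lambda_js_j\ \text{ in block }k\ne i .
\end{align*}
For the first $K-1$ blocks this is~\eqref{eq:omega}. It holds for block $K$ as well, because the displayed blocks sum to zero when $K$ is even. For $i<K$ define $\be_i$ as before, and put $\be_K=\be_1+\dots+\be_{K-1}$. Then $\Gamma\be_i$ is column $i$ of $\Gamma$ for every $i$. So (D2) follows from (D1) exactly as for ${\sf O}_w$.

For $w=1$, take $\Gamma=\Pi+\Pi^2$, where $\Pi$ is the cyclic shift. Its kernel consists of the constant vectors. Since $v_K=0$, (D1) holds.

For $w=K-2$, choose forms $\nu_k$ $(k\ne i)$ on $\F^w$ that sum to zero, with any $K-2$ of them independent. Let $\Lambda_k$ have image $\ker\nu_k$. We choose $\Gamma$ so that
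\begin{align*}
\text{(i) the vectors $\Gamma_{il}$ span $\F^w$,}\qquad\text{(ii) }\sum_{k\ne i}\nu_k\Gamma_{ki}\ne0 .
\end{align*}
To see that this is possible, place one vector at the four positions $\{i,k\}\times\{l,l'\}$, with $i,k,l,l'$ distinct. This gives an admissible array. Sums of such arrays produce any row $i$ with zero sum and zero diagonal entry, and their transposes do the same for column $i$. So each of (i) and (ii) can be met, and over a large field both can be met at once.

Suppose that an input in $\mathcal U_i$ has output zero. By (i), block $i$ forces $v=\gamma\be_i$ for a scalar $\gamma$. With $d=\sum_{j\ne i}\Lambda_js_j$, block $k\ne i$ reads $\gamma\Gamma_{ki}+d+\Lambda_ks_k=0$. Applying $\nu_k$ and summing over $k\ne i$ gives $\gamma=0$, by (ii). Then $\nu_kd=0$ for all $k\ne i$, so $d=0$ and every $s_k$ is zero. This proves (D1) and the lemma.

\end{document}
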